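\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Circle Maps With Logarithmic Singularities]
{A Counting Proof of Nonuniform Expansion for Circle Maps With
Logarithmic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi and Wang studied a family of circle maps with critical points,
logarithmic singularities and a large constant $L$. They proved that,
for a set of parameters of nearly full measure, the derivatives along
all critical orbits grow at least like $L^{\lambda n}$, with
$\lambda=10^{-3}$. We give a short, self-contained proof of their
theorem by counting cylinders. It works for every $\lambda<1$.
\end{abstract}
\maketitle

\section{Introduction}

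Consider the maps
\[
f_a(x)=x+a+L\ln|\Phi(x)|,\qquad a\in[0,1),\quad L>0,
\]
where $\Phi\colon\mathbb R\to\mathbb R$ is a $C^2$ function of period
one, and all zeros of $\Phi$ and of $\Phi'$ are simple. Since
$f_a(x+1)=f_a(x)+1$, these maps descend to the circle. They arise as
singular limits of return maps near periodically forced homoclinic
loops, with $L$ proportional to the forcing frequency; see \cite{TW}
for this background.

The derivative $f'=f_a'$ does not depend on $a$. Neither do the critical
set $C=\{f'=0\}$ and the singular set $S=\{\Phi=0\}$. We write $|\cdot|$
for Lebesgue measure and prove the following.

\begin{theorem}
Let $0<\lambda<1$. If $L$ is large enough, there is a set
$\Delta\subset[0,1)$ with
\[
|\Delta|\geq 1-L^{-(1-\lambda)/100}
\]
such that $|(f_a^n)'(f_ac)|\geq L^{\lambda n}$ for all $a\in\Delta$,
$c\in C$ and $n\geq0$. In particular $|\Delta|>0$, and $|\Delta|\to1$ as
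$L\to\infty$.
\end{theorem}

The case $\lambda=10^{-3}$ contains the main theorem of Takahasi and
Wang \cite{TW}. The range of $\lambda$ cannot be enlarged (Remark
\ref{sharp}). The proof also gives expansion along almost every orbit
of $f_a$ for $a\in\Delta$ (Remark \ref{ae}).

Results of this kind go back to Jakobson \cite{J}. Among the later
proofs and extensions are \cite{BC1,BC2,T1,T2,Lu,WY,GS}, and \cite{LT}
for maps with singularities. The only earlier proof we know for the
present family is that of \cite{TW}. It develops Takahasi's treatment
\cite{Ta} of a smooth family, and follows Tsujii's method \cite{T1,T2}.
It requires bounded distortion in phase space and in parameter space, a
separate initial construction, an expansion estimate away from $C$, a
distinction between deep and shallow returns, and a covering by nested
parameter intervals. All of these are dispensed with here, for three
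reasons.

\begin{itemize}
\item There is a single exclusion rule, a lower bound for the product of
the distances from a critical orbit to $C\cup S$. It applies from the
first iterate on, and it gives the growth of derivatives in one line.

\item The estimate at step $n$ gains a fixed power of $L^{-n}$, so a
constant factor may be lost at \emph{every} iterate. Distortion is
therefore needed for one iterate only, and the length of a bound period
can be read off from the distance to $C$.

\item The measure of the parameters with a given itinerary is bounded by
the number of cylinders times their maximal diameter. During a bound
period the number of cylinders does not increase, while the derivative
recovers. This one observation handles returns of all depths.
\end{itemize}

Several ingredients are borrowed. Binding is due to Benedicks and
Carleson \cite{BC1,BC2}. Conditions on the sum of the logarithmic depths
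of returns appear in Tsujii \cite{T1}, Luzzatto \cite{Lu} and Gao and
Shen \cite{GS}. The identity behind Lemma \ref{trans} and the summation
over itineraries are standard, and both are used in \cite{TW}. Starting
from the whole parameter interval is an idea of \cite{Ta}. Weighing a
number of pieces against their expansion is familiar from Ruelle's
inequality \cite{Ru} and from the growth lemmas for billiards \cite{CM}.
Our contribution is the count in Lemmas \ref{block} and \ref{count}. It
relies on the size of $L$, and we make no claim about the quadratic
family. No result from the literature is used in the proof.

Sect.~\ref{phase} defines $\Delta$ and gives two estimates on orbits of
a single map. Sect.~\ref{param} estimates the measure of $\Delta$.

\section{Estimates in phase space}\label{phase}

We work on $\mathbb R$, where $C$ and $S$ are invariant under integer
translations. Let $d_C$ and $d_S$ be the distances to these sets, with
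$d_S\equiv1$ if $S=\emptyset$, and put $d=\min\{d_C,d_S\}$. The
constants $K_0,K_1,K_2$ depend only on $\Phi$. Throughout, $L$ is larger
than a threshold depending only on $\Phi$ and $\lambda$.

\subsection{The size of the derivative}

\begin{lemma}\label{deriv}
There is $K_0>1$ such that, for all large $L$:
\begin{itemize}
\item[(a)] $C\neq\emptyset$, so that $d_C,d_S\leq1$, and $C\cup S$ has
at most $K_0$ points in $[0,1)$;
\item[(b)] for $x\notin C\cup S$,
\[
K_0^{-1}L\,d(x)\leq K_0^{-1}L\frac{d_C(x)}{d_S(x)}\leq|f'x|
\leq K_0L\frac{d_C(x)}{d_S(x)}\leq\frac{K_0L}{d(x)};
\]
\item[(c)] if $d_C(x)\leq L^{-2/3}$, then $x\notin S$, $d(x)=d_C(x)$ and
$|f'x|\leq K_0L\,d(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $f'=L\Psi/\Phi$ with $\Psi=\Phi'+\Phi/L$. The zeros of $\Phi$
are simple, so they are finite in number modulo $1$, and $|\Phi|$ is
comparable to $d_S$. The zeros of $\Phi'$ are also simple. They form a
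nonempty set, finite modulo $1$ and disjoint from $S$. Surround them by
short disjoint closed intervals on which $\Phi\Phi''\neq0$.

As $L\to\infty$, $\Psi\to\Phi'$ in $C^1$. Thus for large $L$ the
function $\Psi$ has exactly one zero in each of these intervals, close
to that of $\Phi'$. Moreover $|\Psi'|$ on the intervals, and $|\Psi|$
off them, lie between positive constants independent of $L$. Hence
$C=\{\Psi=0\}$, the function $|\Psi|$ is comparable to $d_C$, and the
distance between $C$ and $S$ is bounded below, all uniformly in $L$.
The three assertions follow.
\end{proof}

\subsection{The parameter set}
Put $\alpha=(1-\lambda)/20$. For $c\in C$ write
$c_i=c_i(a)=f_a^{i+1}c$. Let $\Delta_0=[0,1)$, and let $\Delta_n$ be the
set of $a\in[0,1)$ such that
\begin{equation}\label{rule}
d(c_0)d(c_1)\cdots d(c_{k-1})\geq L^{-\alpha k}
\qquad\text{for all $c\in C$ and $1\leq k\leq n$.}
\end{equation}
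If $a\in\Delta_n$, then $c_0,\dots,c_{n-1}\notin C\cup S$, so $c_n$ is
defined. It is continuous on $\Delta_n$, and so $\Delta_{n+1}$ is closed
in $\Delta_n$. By Lemma \ref{deriv}(b),
\begin{equation}\label{growth}
|(f_a^k)'c_0|\geq(K_0^{-1}L^{1-\alpha})^k\geq L^{\lambda k}
\qquad\text{for $a\in\Delta_n$ and $0\leq k\leq n$.}
\end{equation}
Thus $\Delta=\bigcap_{n\geq0}\Delta_n$ has the growth property in the
theorem, and only its measure remains to be estimated.

\subsection{Binding}
An orbit which comes close to $C$ inherits \eqref{rule} for a while.

\begin{lemma}\label{bind}
Let $a\in\Delta_n$, $f=f_a$ and $1\leq p\leq n$. If
$d_C(x)\leq L^{-2p/3}$, then
\[
d(fx)\,d(f^2x)\cdots d(f^px)\geq L^{-p/12}.
\]
\end{lemma}

\begin{proof}
Let $c\in C$ be nearest to $x$. Lemma \ref{deriv}(c) gives
$|fx-c_0|\leq K_0L|x-c|^2\leq K_0L^{1-4p/3}$. We claim that
\begin{equation}\label{shadow}
|f^{i+1}x-c_i|\leq\tfrac12d(c_i)\qquad\text{for }0\leq i<p.
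\end{equation}
Suppose this holds for all indices $j<i$. Between $c_j$ and $f^{j+1}x$
we then have $d\geq d(c_j)/2$, and hence $|f'|\leq2K_0L/d(c_j)$. By the
mean value theorem and \eqref{rule},
\[
\frac{|f^{i+1}x-c_i|}{d(c_i)}
\leq\frac{K_0L^{1-4p/3}(2K_0L)^i}{d(c_0)\cdots d(c_i)}
\leq\frac12(2K_0L^{1+\alpha})^{i+1}L^{-4p/3}\leq\frac12,
\]
because $i+1\leq p$ and $2K_0L^{1+\alpha}\leq L^{4/3}$. This proves
\eqref{shadow}. Therefore $d(f^{i+1}x)\geq d(c_i)/2$ for $i<p$, and the
product in the lemma is at least $2^{-p}L^{-\alpha p}\geq L^{-p/12}$.
\end{proof}

\subsection{Dividing an orbit into blocks}\label{blocks}
Let $a\in\Delta_n$, and let $x_0,\dots,x_n$ be an orbit of $f_a$ with
$x_i\notin C\cup S$ for $i<n$. Write $d_i=d(x_i)$ and, for $i<n$,
$J_i=|f'x_i|$.

We divide $\{0,\dots,n\}$ into consecutive \emph{blocks}, the first of
which starts at $0$. The block starting at $t$ is $B=\{t,\dots,t+p\}$,
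where $p$ is the largest integer in $[0,n-t]$ with
\[
d_C(x_t)\leq L^{-2p/3}.
\]
Put $d_B=\prod_{i\in B}d_i$. If $B$ is not the last block, put
$J_B=\prod_{i\in B}J_i$.

\begin{lemma}\label{block}
For each block $B=\{t,\dots,t+p\}$:
\begin{itemize}
\item[(a)] $d_t\leq d_B^{1/3}$;
\item[(b)] $J_B^{-1}\leq K_0^{p+1}d_B^{1/3}$, if $B$ is not the last
block;
\item[(c)] $d_tJ_t\cdots J_{t+k-1}\leq(K_0L^{-1/4})^p$ for
$1\leq k\leq p$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p=0$, only (b) needs proof. In this case $d_C(x_t)>L^{-2/3}$ by the
maximality of $p$, so Lemma \ref{deriv}(b) gives
\[
K_0J_t\geq L\frac{d_C(x_t)}{d_S(x_t)}
\geq\frac{1}{d_C(x_t)^{1/2}d_S(x_t)}\geq d_t^{-1/3}.
\]

Let $p\geq1$. By Lemma \ref{deriv}(c) and Lemma \ref{bind},
\begin{equation}\label{two}
d_t=d_C(x_t)\leq L^{-2p/3}\qquad\text{and}\qquad
d_{t+1}\cdots d_{t+p}\geq L^{-p/12}.
\end{equation}
Hence $d_B\geq d_t^2$, which implies (a). If $B$ is not the last block,
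then $d_t>L^{-2(p+1)/3}$ by the maximality of $p$, and so
$d_B\geq L^{-3(p+1)/4}$. In other words $L^{p+1}\geq d_B^{-4/3}$, and
\[
K_0^{p+1}J_B\geq L^{p+1}d_B\geq d_B^{-1/3}.
\]
This is (b). For (c), use $J_t\leq K_0Ld_t$, the bound
$J_i\leq K_0L/d_i$ for the other factors, and \eqref{two}:
\[
d_tJ_t\cdots J_{t+k-1}
\leq\frac{(K_0L)^kd_t^2}{d_{t+1}\cdots d_{t+k-1}}
\leq(K_0L)^pL^{-4p/3+p/12}=(K_0L^{-1/4})^p.\qedhere
\]
\end{proof}

\section{Measure of the deleted parameters}\label{param}

We code critical orbits by a dyadic partition. Cut each component
$(u,v)$ of $\mathbb R\setminus(C\cup S)$ at the points $u+2^{-j}(v-u)$
and $v-2^{-j}(v-u)$, $j\geq1$, into intervals closed on the left and
open on the right. Together with the single points of $C\cup S$, these
intervals form a partition $\mathcal P$ of $\mathbb R$, invariant under
integer translations. By construction,
\begin{equation}\label{size}
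|P|\leq\tfrac14\quad\text{and}\quad|P|\leq d(x)\leq2|P|
\qquad\text{for }x\in P\in\mathcal P.
\end{equation}
In particular, each of $d_C$ and $d_S$ varies by a factor of at most $2$
on $P$. By Lemma \ref{deriv}(b) and periodicity,
\begin{equation}\label{dist}
|f'x|\leq4K_0^2|f'y|\qquad\text{for $x,y\in P+\mathbb Z$, if $|P|>0$.}
\end{equation}
Let $\mathcal P_0\subset\mathcal P$ contain one element from each class
of integer translates. Lemma \ref{deriv}(a) gives
\begin{equation}\label{sum}
\sum_{P\in\mathcal P_0}|P|^{1/12}\leq2K_0\sum_{j\geq2}2^{-j/12}<\infty.
\end{equation}

\subsection{Comparing nearby parameters}
Put $K_1=8K_0^2$.

\begin{lemma}\label{trans}
Let $a,b\in\Delta_n$, $c\in C$ and $0\leq k<n$. Suppose that for each
$i\leq k$ the points $c_i(a)$ and $c_i(b)$ lie in the same element $Q_i$
of $\mathcal P$. Then for every $x\in Q_k+\mathbb Z$,
\[
K_1^{-1}|f'x|\,|c_k(a)-c_k(b)|\leq|c_{k+1}(a)-c_{k+1}(b)|
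\leq K_1|f'x|\,|c_k(a)-c_k(b)|.
\]
\end{lemma}

\begin{proof}
We may assume $a\neq b$. Put $\tau_i=(c_i(a)-c_i(b))/(a-b)$, so that
$\tau_0=1$. For $i\leq k$ the interval $Q_i$ misses $C\cup S$. As
$f_a=f_0+a$, the mean value theorem gives $y_i\in Q_i$ with
\[
\tau_{i+1}=1+f'(y_i)\tau_i.
\]
Let $\Lambda_0=1$ and $\Lambda_i=f'(y_0)\cdots f'(y_{i-1})$. By
\eqref{growth} and \eqref{dist},
$|\Lambda_i|\geq(L^\lambda/(4K_0^2))^i\geq4^i$ for $i\leq k+1$. Hence
\[
\frac{\tau_i}{\Lambda_i}=1+\sum_{j=1}^i\frac1{\Lambda_j}
\in\Bigl[\frac23,\frac43\Bigr]\qquad\text{for }i\leq k+1.
\]
So $|\tau_{k+1}/\tau_k|$ is within a factor $2$ of $|f'y_k|$, which is
within a factor $4K_0^2$ of $|f'x|$.
\end{proof}

\subsection{Parameters with a given itinerary}
For $n\geq0$, $c\in C$ and
$\mathbf i=(P_0,\dots,P_n)\in\mathcal P_0^{n+1}$, let
\[
E(c,\mathbf i)=\{a\in\Delta_n\colon c_i(a)\in P_i+\mathbb Z
\text{ for }0\leq i\leq n\}.
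\]

\begin{lemma}\label{count}
$|E(c,\mathbf i)|\leq(4K_1^2)^{n+1}\bigl(|P_0|\cdots|P_n|\bigr)^{1/3}$.
\end{lemma}

\begin{proof}
Write $E=E(c,\mathbf i)$, assume $E\neq\emptyset$, and fix $a_*\in E$.
We use the blocks and the notation of Sect.~\ref{blocks} for the orbit
$x_i=c_i(a_*)$. For $0\leq k\leq n$, a \emph{$k$-cylinder} is a nonempty
set of the form
\[
\{a\in E\colon c_i(a)\in P_i+m_i\text{ for }0\leq i\leq k\},
\qquad m_0,\dots,m_k\in\mathbb Z.
\]
The $k$-cylinders partition $E$. Let $N_k$ be their number. Since
$c_0(a)=c_0(0)+a$, we have $N_0\leq2$. If $k<n$ and $X$ is a nonempty
subset of a $k$-cylinder, Lemma \ref{trans} with $x=x_k$ gives
\begin{equation}\label{step}
K_1^{-1}J_k\diam c_k(X)\leq\diam c_{k+1}(X)\leq K_1J_k\diam c_k(X).
\end{equation}

\smallskip
\noindent{\it Step 1 (Size of cylinders).}
A $k$-cylinder $X$ satisfies $\diam c_k(X)\leq|P_k|\leq d_k$ and
$\diam c_0(X)=\diam X$. Applying the left inequality of \eqref{step} at
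the times $0,\dots,k-1$, and summing over the $k$-cylinders, we get
\begin{equation}\label{meas}
|E|\leq K_1^k\,d_k\,\frac{N_k}{J_0\cdots J_{k-1}}.
\end{equation}

\smallskip
\noindent{\it Step 2 (Number of cylinders).}
By \eqref{size}, a set of diameter $D$ meets at most $D+2$ integer
translates of an element of $\mathcal P$, and at most one if $D<1/2$.

Let $B=\{t,\dots,t+p\}$ be a block other than the last, and let $X$ be a
$t$-cylinder. We claim that $X$ is also a $(t+p)$-cylinder. Indeed,
suppose that $X$ is a $(t+k-1)$-cylinder, where $1\leq k\leq p$. By
\eqref{step} and Lemma \ref{block}(c),
\[
\diam c_{t+k}(X)\leq K_1^kd_tJ_t\cdots J_{t+k-1}
\leq(K_1K_0L^{-1/4})^p<\tfrac12.
\]
So $c_{t+k}(X)$ lies in a single translate of $P_{t+k}$, and $X$ is a
$(t+k)$-cylinder. The claim follows by induction.

Now \eqref{step} gives $\diam c_{t+p+1}(X)\leq K_1^{p+1}d_tJ_B$. Thus
$X$ splits into at most $K_1^{p+1}d_tJ_B+2$ cylinders of order $t+p+1$.
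By Lemma \ref{block}(a) and (b),
\begin{equation}\label{gain}
\frac{N_{t+p+1}}{N_tJ_B}\leq K_1^{p+1}d_t+\frac2{J_B}
\leq(2K_1)^{p+1}d_B^{1/3}.
\end{equation}

\smallskip
\noindent{\it Step 3 (Conclusion).}
Let the last block start at $s$. Multiplying \eqref{gain} over the
earlier blocks, if there are any, yields
\[
\frac{N_s}{J_0\cdots J_{s-1}}\leq2(2K_1)^s(d_0\cdots d_{s-1})^{1/3}.
\]
Lemma \ref{block}(a) for the last block says that
$d_s\leq(d_s\cdots d_n)^{1/3}$. Hence \eqref{meas} with $k=s$ gives
$|E|\leq(2K_1^2)^{n+1}(d_0\cdots d_n)^{1/3}$. Finally $d_i\leq2|P_i|$
by \eqref{size}.
\end{proof}

\subsection{Proof of the theorem}
Let $n\geq0$ and $a\in\Delta_n\setminus\Delta_{n+1}$. Then
$d(c_0)\cdots d(c_n)<L^{-\alpha(n+1)}$ for some $c\in C\cap[0,1)$. By
\eqref{size}, $a$ belongs to a set $E(c,\mathbf i)$ with
$|P_0|\cdots|P_n|<L^{-\alpha(n+1)}$. For such an itinerary,
\[
\bigl(|P_0|\cdots|P_n|\bigr)^{1/3}
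\leq L^{-\alpha(n+1)/4}\bigl(|P_0|\cdots|P_n|\bigr)^{1/12}.
\]
Summing Lemma \ref{count} over $c$ and $\mathbf i$, and using
\eqref{sum}, we obtain
\begin{equation}\label{final}
|\Delta_n\setminus\Delta_{n+1}|
\leq K_0\Bigl(4K_1^2L^{-\alpha/4}\sum_{P\in\mathcal P_0}|P|^{1/12}
\Bigr)^{n+1}
\leq(K_2L^{-\alpha/4})^{n+1}
\end{equation}
for a constant $K_2$. Therefore, for large $L$,
\[
1-|\Delta|\leq\sum_{n\geq0}(K_2L^{-\alpha/4})^{n+1}
\leq L^{-\alpha/5}=L^{-(1-\lambda)/100}.
\]
Together with \eqref{growth}, this proves the theorem. \qed

\begin{remark}\label{sharp}
For $\lambda\geq1$ one cannot have $|\Delta|\to1$. Indeed
$|f'|=|1+L\Phi'/\Phi|<L$ on a fixed neighborhood of the zeros of $\Phi'$
once $L$ is large, and $c_0(a)$ goes once around the circle at unit
speed. So the case $n=1$ already excludes a set of parameters whose
measure is bounded below.
\end{remark}

\begin{remark}\label{ae}
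Fix $a\in\Delta$, and replace the functions $a\mapsto c_i(a)$ in Lemma
\ref{count} by $x\mapsto f_a^ix$, defined on those $x\in[0,1)$ whose
orbits avoid $C\cup S$. This omits only countably many points. Now
\eqref{step} follows directly from the mean value theorem and
\eqref{dist}, and the rest of the proof is unchanged. So the right side
of \eqref{final} also bounds the measure of the set of $x\in[0,1)$ with
$d(x)\cdots d(f_a^nx)<L^{-\alpha(n+1)}$. By the Borel--Cantelli lemma
and Lemma \ref{deriv}(b),
\[
\liminf_{n\to\infty}\frac1n\ln|(f_a^n)'x|\geq\lambda\ln L
\qquad\text{for almost every $x$.}
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC1} M. Benedicks and L. Carleson, On iterations of $1-ax^2$ on
$(-1,1)$, \emph{Ann. of Math.} \textbf{122} (1985), 1--25.

\bibitem{BC2} M. Benedicks and L. Carleson, The dynamics of the H\'enon
map, \emph{Ann. of Math.} \textbf{133} (1991), 73--169.

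\bibitem{CM} N. Chernov and R. Markarian, \emph{Chaotic Billiards},
Math. Surveys Monogr. 127, Amer. Math. Soc., 2006.

\bibitem{GS} B. Gao and W. Shen, Summability implies Collet--Eckmann
almost surely, \emph{Ergodic Theory Dynam. Systems} \textbf{34} (2014);
arXiv:1111.3720.

\bibitem{J} M. Jakobson, Absolutely continuous invariant measures for
one-parameter families of one-dimensional maps, \emph{Comm. Math. Phys.}
\textbf{81} (1981), 39--88.

\bibitem{Lu} S. Luzzatto, Bounded recurrence of critical points and
Jakobson's theorem, in \emph{The Mandelbrot Set, Theme and Variations},
London Math. Soc. Lecture Note Ser. 274, Cambridge Univ. Press, 2000,
173--210.

\bibitem{LT} S. Luzzatto and W. Tucker, Non-uniformly expanding dynamics
in maps with singularities and criticalities, \emph{Publ. Math. IH\'ES}
\textbf{89} (1999), 179--226.

\bibitem{Ru} D. Ruelle, An inequality for the entropy of differentiable
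maps, \emph{Bol. Soc. Brasil. Mat.} \textbf{9} (1978), 83--87.

\bibitem{Ta} H. Takahasi, Asymptotic likelihood of chaos for smooth
families of circle maps, arXiv:0908.0448.

\bibitem{TW} H. Takahasi and Q. Wang, Nonuniformly expanding 1D maps
with logarithmic singularities, \emph{Nonlinearity} \textbf{25} (2012);
arXiv:1106.1707.

\bibitem{T1} M. Tsujii, Positive Lyapunov exponents in families of one
dimensional dynamical systems, \emph{Invent. Math.} \textbf{111} (1993),
113--137.

\bibitem{T2} M. Tsujii, A proof of Benedicks--Carleson--Jacobson
theorem, \emph{Tokyo J. Math.} \textbf{16} (1993), 295--310.

\bibitem{WY} Q. Wang and L.-S. Young, Nonuniformly expanding 1D maps,
\emph{Comm. Math. Phys.} \textbf{264} (2006), 255--282.

\end{thebibliography}

\end{document}
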